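# A one-page proof of the Courant nodal domain theorem for the graph 1-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Shao and Zhang proved that an eigenvector for the $k$-th min–max eigenvalue of the graph 1-Laplacian has at most $k+r-1$ strong nodal domains, where $r$ is the Krasnoselskii genus of the eigenspace. The known proofs depend on nonsmooth Lusternik–Schnirelmann theory. We replace that theory by one explicit map: truncate a vector, then project it onto a polytope. The bound then follows from the Borsuk–Ulam theorem. No earlier result on the 1-Laplacian and no critical point theory is used.

## 1. Introduction

### The theorem

Let $G=(V,E)$ be a graph with $n$ vertices and degrees $d_i>0$. For $x,y\in\mathbb R^V$ put
$$
I(x)=\sum_{ij\in E}|x_i-x_j|,\qquad \|x\|=\sum_i d_i|x_i|,\qquad \langle x,y\rangle=\sum_i d_ix_iy_i .
$$
Let $X=\{x:\|x\|=1\}$, and write $\hat x=x/\|x\|$ for $x\neq0$. Let $\operatorname{Sgn}(t)=\{t/|t|\}$ for $t\ne0$, and $\operatorname{Sgn}(0)=[-1,1]$.

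A *flow* is a family of numbers $z_{ij}=-z_{ji}\in[-1,1]$ indexed by ordered pairs of adjacent vertices. Its divergence is $(\operatorname{div}z)_i=d_i^{-1}\sum_{j\sim i}z_{ij}$. A vector $x\neq0$ is a *$\mu$-eigenvector* of the 1-Laplacian if there are a flow $z$ and a vector $s$ such that
$$
\operatorname{div}z=\mu s,\qquad s_i\in\operatorname{Sgn}(x_i)\ \ (i\in V),\qquad z_{ij}\in\operatorname{Sgn}(x_i-x_j)\ \ (ij\in E).\tag{1}
$$
Let $K_\mu$ be the set of $\mu$-eigenvectors in $X$. It is symmetric, meaning $K_\mu=-K_\mu$. It is compact, since the solutions $(x,s,z)$ of (1) with $x\in X$ form a compact set.

Throughout, *odd map* means odd continuous map. The *genus* $\gamma(A)$ of a compact symmetric set $A\subset X$ is the least $q\ge0$ for which there is an odd map $A\to\mathbb R^q\setminus\{0\}$. In particular $\gamma(\emptyset)=0$. The min–max eigenvalues are
$$
c_k=\inf_{\gamma(A)\ge k}\ \max_{x\in A}I(x),\qquad 1\le k\le n .
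$$
A (strong) *nodal domain* of $\phi$ is the vertex set of a connected component of the subgraph induced by $\{i:\phi_i>0\}$ or by $\{i:\phi_i<0\}$. Let $S(\phi)$ be the number of nodal domains.

> **Theorem** (Chang–Shao–Zhang [2, Theorem 7]). Let $\phi$ be a $c_k$-eigenvector, and let $r=\gamma(K_{c_k})$ be the topological multiplicity of $c_k$. Then
> $$S(\phi)\le k+r-1 .$$

This is the analogue of the linear discrete nodal domain theorem of Davies, Gladwell, Leydold and Stadler [4].

### Earlier proofs

The proof in [2] has two parts.

The first part shows that a $\mu$-eigenvector with $m$ nodal domains forces $c_m\le\mu$. This part is elementary. Tudisco and Hein [10] proved it for the $p$-Laplacian for all $p\ge1$. See also Ge, Liu and Zhang [6] for signed graphs, and the survey [5, Theorem 6.8]. It bounds $S(\phi)$ in terms of the number of repetitions in the list $c_1,\dots,c_n$, which is what "multiplicity" means in [10]. It does not relate that number to the genus of the eigenspace.

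The second part supplies this relation. It is Chang's multiplicity theorem [1, Theorem 4.13]:
$$
c_k=c_l=\mu,\quad k\le l\qquad\Longrightarrow\qquad\gamma(K_\mu)\ge l-k+1. \tag{LS}
$$
Most of the work lies here, because neither $I$ nor $X$ is smooth. Section 4 of [1] defines critical points of Lipschitz functions on the piecewise linear manifold $X$. It then proves a deformation theorem for them and relates them to the solutions of (1). A more general theory is developed in [3]. Every proof of the Theorem that I know goes through (LS).

### What is new

The statement is not new. The contribution is a direct proof that does not need the second part. It has no generalized gradients, deformation or limiting argument. These are replaced by the formula
$$
y(u)=\mu\, s(u)-P\big(\mu\, s(u)\big),
$$
where $s(u)$ truncates the coordinates of $u$ to $[-1,1]$ and $P$ is the nearest-point projection onto the set of divergences of flows. On the relevant sphere, each zero of $y$ gives an eigenvector, and each nonzero value of $y$ has Rayleigh quotient below $\mu$.

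Section 2 is the complete proof. Section 3, which the proof does not need, shows that the same map proves (LS) itself. It also proves the other principal result of [2], the localization theorem.

The ingredients have the following sources.

- Lemma 1 is the first part of the earlier proofs [2, 10], in condensed form.
- Lemma 2 is a projection form of the "descend or stop at an eigenvector" step in Hein and Bühler's inverse power method [7, Lemma 3.1]. Their step uses a choice of $s\in\operatorname{Sgn}(x)$, which cannot be made continuous in $x$. We instead obtain both $x$ and $s$ continuously from $u=x+s$, by Moreau's decomposition [9]. This makes the step usable in a topological argument.
- The divergences of flows form a zonotope. See [11] for the role of zonotopes and duality in this eigenproblem.
- The final count is the usual proof that the genus is subadditive.

## 2. The proof

We use three textbook facts.

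**Projection.** If $C$ is a nonempty compact convex subset of a Euclidean space, the nearest-point map $P$ onto $C$ is continuous, and $\langle v-Pw,\,w-Pw\rangle\le0$ for all $w$ and all $v\in C$. If $C=-C$, then $P$ is odd.

**Tietze.** An odd map from a closed symmetric subset of $\mathbb R^V$ to $\mathbb R^q$ extends to an odd map on $\mathbb R^V$. (Take the odd part of any continuous extension.)

**Borsuk–Ulam** [8]. If a sphere centred at $0$ in an $m$-dimensional normed space has an odd map to $\mathbb R^q\setminus\{0\}$, then $m\le q$.

For every flow $z$ and every $x$, summation by parts gives
$$
\langle\operatorname{div}z,x\rangle=\sum_{ij\in E}z_{ij}(x_i-x_j)\le I(x), \tag{2}
$$
with equality exactly when $z_{ij}\in\operatorname{Sgn}(x_i-x_j)$ on every edge. The set $C=\{\operatorname{div}z: z\text{ a flow}\}$ is compact, convex and symmetric, and (2) shows that $I(x)=\max_{v\in C}\langle v,x\rangle$. Let $P$ be the projection onto $C$ for the inner product $\langle\cdot,\cdot\rangle$.

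**Lemma 1.** *Let $\phi$ be a $\mu$-eigenvector, and let $L$ be the span of the indicator vectors $\mathbf 1_D$ of its nodal domains. Then $I(x)\le\mu\|x\|$ for all $x\in L$.*

*Proof.* Take $s,z$ as in (1) for $\phi$. Let $D$ be a nodal domain on which $\phi$ has sign $\sigma=\pm1$. Then
$$
s_i=\sigma\ \text{ for } i\in D,\qquad z_{ij}=\sigma\ \text{ for every edge with } i\in D,\ j\notin D, \tag{3}
$$
because $\sigma\phi_i>0\ge\sigma\phi_j$ on such an edge. Pairing $\operatorname{div}z=\mu s$ with $\sigma\mathbf 1_D$ gives $I(\mathbf 1_D)=\mu\|\mathbf 1_D\|$. The domains are disjoint, so for $x=\sum a_D\mathbf 1_D$ we get $I(x)\le\sum|a_D|\,I(\mathbf 1_D)=\mu\|x\|$. ∎

**Lemma 2.** *Let $\mu\ge0$, $s\in[-1,1]^V$ and $y=\mu s-P(\mu s)$.*

*(a) If $y=0$, then every $x\ne0$ with $I(x)\le\mu\|x\|$ and $s_i\in\operatorname{Sgn}(x_i)$ for all $i$ is a $\mu$-eigenvector.*

*(b) If $y\neq0$, then $I(y)<\mu\|y\|$.*

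*Proof.* (a) Here $\mu s=\operatorname{div}z$ for some flow $z$, and $\langle\operatorname{div}z,x\rangle=\mu\langle s,x\rangle=\mu\|x\|\ge I(x)$. So equality holds in (2), which gives (1).

(b) By the projection inequality, $P(\mu s)$ maximizes $\langle\cdot,y\rangle$ over $C$. Hence
$$
I(y)=\langle P(\mu s),y\rangle=\mu\langle s,y\rangle-\langle y,y\rangle<\mu\|y\|.\qquad ∎
$$

**Proof of the Theorem.** Put $\mu=c_k\ge0$. The space $L$ of Lemma 1 has dimension $S(\phi)$. On its sphere $\Sigma=\{u\in L:\max_i|u_i|=2\}$ define odd maps
$$
s(u)_i=\max\{-1,\min\{1,u_i\}\},\qquad x(u)=u-s(u),\qquad y(u)=\mu s(u)-P(\mu s(u)). \tag{4}
$$
By construction $s(u)_i\in\operatorname{Sgn}(x(u)_i)$ for all $i$, and $x(u)\neq0$. Like $u$, the vector $x(u)$ is constant on each nodal domain of $\phi$ and zero elsewhere. So $x(u)\in L$.

Let $Z=\{u\in\Sigma:y(u)=0\}$. By Lemmas 1 and 2(a), the map $\hat x$ sends $Z$ into $K_\mu$, which has genus $r$. Compose $\hat x$ with an odd map $K_\mu\to\mathbb R^r\setminus\{0\}$ and extend by Tietze. This gives an odd map $f:\Sigma\to\mathbb R^r$ with no zero on $Z$.

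Let $B=\{u\in\Sigma:f(u)=0\}$. Then $y$ has no zero on $B$. By Lemma 2(b), $\hat y(B)$ is a compact symmetric subset of $X$ on which $I<c_k$. By the definition of $c_k$, its genus is at most $k-1$. Composing and extending again gives an odd map $g:\Sigma\to\mathbb R^{k-1}$ with no zero on $B$.

The odd map $(f,g):\Sigma\to\mathbb R^{r+k-1}$ has no zero. By Borsuk–Ulam, $S(\phi)=\dim L\le r+k-1$. ∎

The sets $Z$ and $B$ are allowed to be empty, and $\mathbb R^0=\{0\}$, so there are no exceptional cases. The graph need not be connected.

## 3. Complements

### The multiplicity theorem

The same map proves (LS). The case $l=k$ shows that each $c_k$ does have an eigenvector.

**Proposition 3** (Chang [1]). *If $c_k=c_l=\mu$ with $k\le l$, then $\gamma(K_\mu)\ge l-k+1$.*

*Proof.* Let $r=\gamma(K_\mu)\ge0$, and take an odd map $f:X\to\mathbb R^r$ with no zero on $K_\mu$. Define $s(\cdot)$ and $y(\cdot)$ on all of $\mathbb R^V$ by (4). For $t=1,2,\dots$ put
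$$
A_t=\{u\in X:I(u)\le\mu+1/t\},\qquad B_t=\{u\in A_t:f(u)=0\}.
$$
Since $c_l=\mu$, the set $A_t$ contains a set of genus at least $l$. So $\gamma(A_t)\ge l$.

Suppose that for every $t$ some $u^t\in B_t$ has $y(tu^t)=0$. Pass to a subsequence along which $u^t\to u^*$ and $s(tu^t)\to s^*$. Then $u^*\in X$, $f(u^*)=0$, $I(u^*)\le\mu$ and $\mu s^*\in C$. Also $s^*_i\in\operatorname{Sgn}(u^*_i)$, because $tu^t_i\to\pm\infty$ when $\pm u_i^*>0$. Lemma 2(a) gives $u^*\in K_\mu$, contradicting $f(u^*)=0$.

So for some $t$ the map $u\mapsto y(tu)$ has no zero on $B_t$. As in Section 2, Lemma 2(b) yields an odd map $g:A_t\to\mathbb R^{k-1}$ with no zero on $B_t$. Then $(f,g)$ has no zero on $A_t$, and so $l\le\gamma(A_t)\le r+k-1$. ∎

The form of the nodal bound in [5, 10] also follows at once. If a $\mu$-eigenvector has $m$ nodal domains, then $\gamma(L\cap X)\ge m$ by Borsuk–Ulam, and Lemma 1 gives $c_m\le\mu$.

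### Localization

The localization theorem follows directly from (3). The idea of keeping $s$ and $z$ fixed is already in [1, 2, 6], and I include the proof for completeness.

**Proposition 4** ([2, Theorem 1]). *Let $\phi\in K_\mu$, and let $D$ be a nodal domain of $\phi$ of sign $\sigma$. Then the segment from $\phi$ to $\sigma\hat{\mathbf 1}_D$ lies in $K_\mu$, and $I=\mu$ along it. In particular $\hat{\mathbf 1}_D\in K_\mu$.*

*Proof.* Fix $s,z$ as in (1) for $\phi$, and let $Q$ be the set of all $x$ satisfying (1) with these $s,z$. Each sign condition is a linear equation or inequality in $x$, so $Q$ is convex. On $Q$ we have $\|x\|=\langle s,x\rangle$ and, by (2), $I(x)=\mu\|x\|$. Thus $Q\cap X$ is a convex subset of $K_\mu$ on which $I=\mu$. It contains $\phi$, and by (3) it contains $\sigma\hat{\mathbf 1}_D$. ∎

The sign $\sigma$ is omitted in [2], but it is needed. Consider the path $1\,2\,3\,4$ with $\mu=1/3$. The flow $z_{12}=z_{34}=1/3$, $z_{23}=1$ shows that $\hat{\mathbf 1}_{\{1,2\}}\in K_\mu$. For any $x\in K_\mu$, (1) gives $|z_{12}|,|z_{34}|\le1/3$. Hence $x_1=x_2$, $x_3=x_4$ and $|x_2-x_3|=I(x)=1/3$. So no path in $K_\mu$ joins $-\hat{\mathbf 1}_{\{1,2\}}$ to $\hat{\mathbf 1}_{\{1,2\}}$.

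### The use of Borsuk–Ulam is necessary

The earlier proofs also use Borsuk–Ulam, in the form $\gamma(S^{m-1})=m$. In fact the Theorem implies it.

Take the star with centre $0$ and leaves $1,\dots,q$. We have $I\le1$ on $X$, and $\gamma(X)\ge 2$ because $X$ is connected. Every set of genus at least $2$ contains a point with $x_0=0$, where $I=1$. So $c_2=1$.

The vector $\phi=(-1,1,\dots,1)$ is a $1$-eigenvector, with $s=\phi$ and $z_{i0}=1$. It has $q+1$ nodal domains, so the Theorem gives $\gamma(K_1)\ge q$. The odd map $x\mapsto(x_i-x_0)_{i=1}^q$ sends $K_1$ into the unit $\ell^1$-sphere of $\mathbb R^q$. That sphere therefore has no odd map to $\mathbb R^{q-1}\setminus\{0\}$, which is the Borsuk–Ulam theorem. The same map shows that $\gamma(K_1)=q$, so the bound in the Theorem is attained.
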